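\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FillRad}{FillRad}

\begin{document}

\begin{center}
{\LARGE Long sweep-outs force almost closed geodesics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $0<\eps\le 1$. We show that a closed Riemannian $n$-manifold of diameter $d$ has either a closed geodesic of length at most $11nd/\eps$, or a geodesic loop of length at most $2d$ that closes up to an angle $\eps$. The earlier bound for such almost closed loops, due to Rotman, is of order $n!\,(2/\eps)^n d$. In the corresponding bound by the volume we lower the exponent of $1/\eps$ from $(n+1)^3$ to $n-1$. No curvature assumptions are made.
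\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge 2$ and diameter $d$. Call a non-constant geodesic loop $\gamma:[0,1]\to M$ \emph{$\eps$-closed} if the angle between $\gamma'(0)$ and $\gamma'(1)$ is at most $\eps$. The $0$-closed loops are the closed geodesics. M.~Gromov [G] asked whether the length $\ell(M)$ of a shortest closed geodesic is at most $c(n)\vol(M)^{1/n}$, and the companion question is whether $\ell(M)\le c(n)d$. For 2-spheres both bounds were proved by C.~Croke [C].

A sweep-out by short loops yields a short closed geodesic. However, Y.~Liokumovich [L], building on [FK], showed that the diameter does not control sweep-outs, even on $S^2$. As a substitute for closed geodesics in higher dimensions, S.~Sabourau [S] found short geodesic loops, and R.~Rotman [R] found short $\eps$-closed loops. With $a=\lceil 1/\sin(\eps/2)\rceil+1$, her bounds on their length are
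\[
2\,n!\,a^n d \qquad\text{and}\qquad 2\,(n+1)!^2\,a^{(n+1)^3}\FillRad(M),
\]
where $\FillRad$ is the filling radius.

We replace the first bound by one that is linear in both $n$ and $1/\eps$. This follows from a converse to the phenomenon of [L], valid in every dimension: if short sweep-outs do not exist, then some geodesic loop of length at most $2d$ is almost closed. We also improve the second bound. The constants blow up as $\eps\to0$, so the two questions about exactly closed geodesics are not settled here.

\section{Main results}

Fix $p\in M$. A family of loops based at $p$ and parametrized by $S^{q-1}$ determines a map $S^q\to M$. We say that this map is \emph{swept out} by the family.

\begin{theorem}\label{diam}
Let $0<\eps\le1$, and suppose that $M$ has no $\eps$-closed loop of length $\le 2d$. Then for every $q\ge2$ each map $S^q\to M$ is homotopic to a map swept out by loops of length $\le 11qd/\eps$, and
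\[
\ell(M)\le 11nd/\eps .
\]
In particular, every closed Riemannian $n$-manifold has an $\eps$-closed loop of length $\le 11nd/\eps$.
\end{theorem}

In the last two bounds $n$ can be replaced by the least $q$ with $\pi_q(M)\ne0$.

\begin{theorem}\label{fill}
For every $0<\eps\le 1$ the manifold $M$ has an $\eps$-closed loop of length at most
\[
6\,(10/\eps)^{n-1}\FillRad(M)\ \le\ 6n\,(10/\eps)^{n-1}\vol(M)^{1/n}.
\]
\end{theorem}

The second inequality is A.~Nabutovsky's estimate $\FillRad(M)\le n\vol(M)^{1/n}$ [N]. The loops in [R] are also petals of stationary geodesic flowers. We do not claim this for ours.

The two applications of sweep-outs discussed in [L] are closed geodesics and geodesics with given endpoints. The last theorem says that if the former are all long, then there are exponentially many short ones of the latter kind.

\begin{theorem}\label{count}
If $k$ is a positive integer and $\ell(M)>64nkd$, then every point of $M$ is the base point of at least $2^k-1$ non-constant geodesic loops of length $\le 5kd$.
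\end{theorem}

Paths are rectifiable and, unless stated otherwise, have constant speed. We write $\alpha*\beta$ for concatenation and $\bar\alpha$ for the reversed path. Families and homotopies of paths are required to be continuous in the uniform topology and to have continuous length. Concatenation, reversal and passing to subarcs preserve this property. Put
\[
K=1/\sin(\eps/2),\qquad\text{so that}\qquad 2<K<2.1/\eps .
\]

Theorems \ref{diam} and \ref{fill} rest on the following lemma. It is standard that a free contraction becomes a based one when the track of the base point is added to it. In [BCRS] the length of this track is bounded using curvature, volume and diameter. Here it is bounded by the angle at the corner of a geodesic loop, in the spirit of Ekeland's principle [E].

\begin{lemma}\label{contract}
Suppose that $M$ has no $\eps$-closed loop of length $\le L$. Then every compact family of loops of length $\le L$ with a common base point can be contracted to the constant loop through loops with the same base point and of length $\le KL$.
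\end{lemma}

\begin{proof}
Choose $N$ so that $L/\sqrt N$ is less than the injectivity radius. For $x=(x_0,\dots,x_{N-1})\in M^N$, with $x_N=x_0$, put
\[
F(x)=\Big(N\sum_{i=0}^{N-1}\dist(x_i,x_{i+1})^2\Big)^{1/2}.
\]
If $F(x)\le L$, then $x$ determines a geodesic polygon based at $x_0$, whose length is at most $F(x)$. Choose $0<\eta<L$ so small that a polygon with $F\le\eta$ stays of length $\le 2\eta$ while its vertices are moved radially to $x_0$. The function $F$ is smooth near the compact set $A=\{\eta\le F\le L\}$.

We claim that near $A$ there is a smooth vector field $X=(X_0,\dots,X_{N-1})$ with
\begin{equation}\label{field}
dF(X)=-1,\qquad |X_0|<K/2 .
\end{equation}
Let $x\in A$. If the derivative of $F$ with respect to one of $x_1,\dots,x_{N-1}$ is non-zero, then \eqref{field} has a solution at $x$ with $X_0=0$. Otherwise the polygon has equal sides and no corner except possibly at $x_0$. It is then a geodesic loop of length $F(x)\le L$, so the angle $\delta$ between its initial and final unit velocities $v_0,v_1$ exceeds $\eps$. By the first variation formula, the gradient of $F$ with respect to $x_0$ is $v_1-v_0$, and
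\[
|v_1-v_0|=2\sin(\delta/2)>2/K .
\]
So we can take $X_0=-(v_1-v_0)/|v_1-v_0|^2$ and $X_i=0$ for $i\neq0$. In either case the solution extends, after rescaling, to a neighbourhood of $x$. The conditions \eqref{field} are convex, and a partition of unity proves the claim.

Now let $\lambda$ be a loop of the family. Replacing arcs by chords deforms it, without increasing length or moving the base point, to the polygon $x$ with $x_i=\lambda(i/N)$. We have $F(x)\le L$. Let $x$ flow along $X$ for the time $\max\{F(x)-\eta,0\}$. Let $\lambda_t$ be the polygon at time $t$, and let $\sigma_t$ be the track of its base point up to that time. By \eqref{field}, the loop $\sigma_t*\lambda_t*\bar\sigma_t$ has length at most
\[
2\cdot Kt/2+(L-t)\le KL .
\]
When the flow stops, contract the polygon radially. During this step the length is at most $K(L-\eta)+2\eta\le KL$. Finally, retract the doubled track along itself. Every step depends continuously on $\lambda$.
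\end{proof}

The next lemma is, up to constants, a theorem of A.~Nabutovsky and R.~Rotman [NR]. We include a short proof.

\begin{lemma}\label{shorten}
Let $W\ge L>2d$. Suppose that every loop at $p$ of length $\le L$ can be contracted through loops at $p$ of length $\le W$. Then for every $q\ge2$ and $\eta>0$ each map $S^q\to M$ is homotopic to a map swept out by loops of length $\le q(2W+2d+3\eta)$. Moreover, $\ell(M)\le 2n(W+d)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is less than $L-2d$ and less than the injectivity radius. After a homotopy, the map is swept out by some family $\gamma_z$, $z\in S^{q-1}$, of loops at $p$. Choose $0=s_0<\dots<s_r=1$ dividing every $\gamma_z$ into arcs of length $\le\eta$. Reparametrize all the loops by one non-decreasing piecewise linear function, so that they pause for an interval of time at each of these division points.

\emph{Step 1.} Every point of $S^{q-1}$ has a neighbourhood $U$ with a family of paths $c(z,s)$ from $p$ to $\gamma_z(s)$, where $z\in U$ and $s\in[0,1]$, of length $\le W+d+\eta$.

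First fix $z$. Let $\alpha_i$ be a minimizing geodesic from $p$ to the $i$-th division point of $\gamma_z$. While $\gamma_z(s)$ moves along the $i$-th arc, let $c(z,s)$ be $\alpha_{i-1}$ followed by the part of this arc already traversed. At the end of the arc we have a path $\beta$ of length $\le d+\eta$. During the following pause, deform $\beta$ to $\beta*\bar\alpha_i*\alpha_i$, and then contract the loop $\beta*\bar\alpha_i$, which has length $\le L$. This takes $\beta$ to $\alpha_i$ through paths of length $\le W+d$. For $z'$ near $z$, let $c(z',s)$ be $c(z,s)$ followed by the short segment from $\gamma_z(s)$ to $\gamma_{z'}(s)$.

\emph{Step 2.} For $z\in U$ and $s\le t$ there is a family of paths $b(z;s,t)$ from $\gamma_z(s)$ to $\gamma_z(t)$, of length $\le 2W+2d+3\eta$, which are constant when $s=t$.

Choose $\rho>0$ so that the restriction of any $\gamma_z$ to an interval of length $2\rho$ has length $\le\eta$. Put $u=(t-s)/\rho$. For $u\le1$, let $b$ run back along $c(z,s)$ for the fraction $u$ of its length, return, and then follow $\gamma_z|_{[s,t]}$. For $1\le u\le2$, let
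\[
b=\overline{c(z,s)}*c(z,s')*\gamma_z|_{[s',t]},\qquad s'=s+(u-1)(t-s).
\]
For $u\ge2$, let $b=\overline{c(z,s)}*c(z,t)$. These definitions agree at $u=1$ and at $u=2$.

\emph{Step 3.} Take a partition of unity $\phi_1,\dots,\phi_J$ on $S^{q-1}$ such that at most $q$ of the functions are non-zero at any point, and each $\phi_j$ is supported in a set $U_j$ as in Step 1. Let $b_j$ be the family that Step 2 gives on $U_j$. Put $t_0=0$ and $t_j=\phi_1(z)+\dots+\phi_j(z)$. For $\tau\in[0,1]$ consider the loop
\[
b_1(z;\tau t_0,\tau t_1)*\dots*b_J(z;\tau t_{J-1},\tau t_J)*\gamma_z|_{[\tau,1]} .
\]
The $j$-th factor is constant when $\phi_j(z)=0$, so it extends continuously by constant paths to $z\notin U_j$. At $\tau=0$ the loop is $\gamma_z$. At $\tau=1$ it has at most $q$ non-constant factors. This proves the first assertion.

If $M$ is not simply connected, then $\ell(M)\le2d$. Otherwise the least $q$ with $\pi_q(M)\neq0$ satisfies $2\le q\le n$. By the Birkhoff--Lyusternik--Fet minimax argument (see [B]), a non-contractible sphere swept out by loops of length $\le R$ yields a non-constant closed geodesic of length $\le R$. Letting $\eta\to0$ gives $\ell(M)\le 2q(W+d)$.
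\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
Non-constant geodesic loops have length at least twice the injectivity radius. Hence the $\eps$-closed loops of length at most $3d$ form a compact set. So there are none of length $\le L$ if $L>2d$ is close enough to $2d$. By Lemma \ref{contract}, we can apply Lemma \ref{shorten} with $W=KL$. It remains to note that
\[
2(2K+1)<8.4/\eps+2<11/\eps
\]
and to take $L-2d$ and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
We follow the extension scheme of [G, 1.2]. Suppose that there is no $\eps$-closed loop of the stated length. Since $3K+3<10/\eps$, we can choose $\rho>2\FillRad(M)$ so that, with
\[
W_j=(3K+3)^{j-1}\rho ,
\]
there is no $\eps$-closed loop of length $\le 3W_n$.

By the definition of the filling radius, $M$ bounds in its open $\rho/2$-neighbourhood in $L^\infty(M)$. (The coefficients are $\mathbb Z$ if $M$ is orientable and $\mathbb Z_2$ otherwise.) Triangulate a filling finely and send each vertex to a nearest point of $M$. We obtain a finite $(n+1)$-dimensional complex $P\supset M$ in which $[M]=0$, and a map $f$ from its vertices to $M$. This map fixes the vertices of $M$ and sends adjacent vertices to points at distance $\le\rho$. We will extend $f$ to $P$ so that $f|_M$ is homotopic to the identity. This is a contradiction, since it gives $[M]=0$ in $H_n(M)$.

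Order the vertices of $P$. For a $j$-simplex $\sigma$ with last vertex $v$ and opposite face $\sigma'$, we construct a family of paths $h(x)$, $x\in\sigma'$, from $f(x)$ to $f(v)$, of length $\le W_j$. It will agree with the families on the faces of $\sigma$ that contain $v$. We then define $f$ on the segment $[x,v]$ to be $h(x)$.

On the edges of $P$, and on all simplices of $M$, use minimizing geodesics. If the triangulation is fine, each simplex of $M$ and its image lie in a common small convex ball. So the length bounds hold on $M$, and $f|_M$ is homotopic to the identity.

Now let $2\le j\le n+1$, suppose that the $(j-1)$-skeleton has been treated, and let $\sigma$ be a $j$-simplex not in $M$. Let $v'$ be the last vertex of $\sigma'$. Put $e=f|_{[v',v]}$, and $g(x)=f|_{[x,v']}$ for $x\in\sigma'$. These paths have length $\le W_{j-1}$. So do the paths $h(x)$ for $x\in\partial\sigma'$, which are already defined. The loops
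\[
\lambda(x)=\overline{g(x)}*h(x)*\bar e,\qquad x\in\partial\sigma',
\]
are based at $f(v')$ and have length $\le3W_{j-1}\le 3W_n$. Deform $h(x)$ to $g(x)*\lambda(x)*e$, and contract the family $\lambda$ by Lemma \ref{contract}. This is a homotopy over $\partial\sigma'$, with fixed endpoints, from $h(x)$ to $g(x)*e$, through paths of length $\le(3K+2)W_{j-1}$.

The paths $g(x)*e$ are defined on all of $\sigma'$. Together with the homotopy they form a family parametrized by $\sigma'$ with an exterior collar attached. Identify this space with $\sigma'$ by squeezing the collar into a thin neighbourhood of $\partial\sigma'$. The path assigned to $x$ then starts as close to $f(x)$ as we wish, and it equals $h(x)$ for $x\in\partial\sigma'$. Precede it by the short segment from $f(x)$ to its initial point. This extends $h$ to $\sigma'$ with lengths $\le(3K+3)W_{j-1}=W_j$, and completes the induction.
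\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The counting is modelled on J.~Milnor's argument on the growth of groups [M]. For a loop $\lambda$ at $p$, let $w(\lambda)$ be the infimum of the numbers $W$ such that $\lambda$ contracts through loops at $p$ of length $\le W$. Since $\ell(M)>2n(31k+1)d$, Lemma \ref{shorten} gives a loop $\lambda$ of length $\le3d$ with $w(\lambda)>31kd$.

There are no closed geodesics of length $\le 3d$. So curve shortening in a space of polygons contracts $\lambda$ through free loops of length $\le 3d$, with a rectifiable track of the base point. Divide this track into arcs $\sigma_0,\dots,\sigma_{r-1}$ of length $\le d/2$, and let $\lambda=\lambda_0,\dots,\lambda_r$ be the loops at the division times. Let $\alpha_i$ be a minimizing geodesic from $p$ to the base point of $\lambda_i$, and put $g_i=\alpha_i*\lambda_i*\bar\alpha_i$. These loops have length $\le5d$, with $g_0=\lambda$ and $w(g_r)\le2d$.

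The loop $u_i=\alpha_i*\sigma_i*\bar\alpha_{i+1}$ has length $\le 5d/2$, and $g_i$ is homotopic to $u_i*g_{i+1}*\bar u_i$ through loops at $p$ of length $\le10d$. Therefore
\[
w(g_i)\le\max\{10d,\ w(g_{i+1})+5d\}.
\]
Given $y\in[5d,31kd]$, the last $g_i$ with $w(g_i)\ge y$ thus has $w(g_i)\le y+5d$. So we can choose loops $h_1,\dots,h_k$ among the $g_i$ with
\[
y_j\le w(h_j)\le y_j+5d,\qquad y_j=(11k+20j)d .
\]

For $I\subset\{1,\dots,k\}$, let $h_I$ be the concatenation of the $h_j$, $j\in I$, in increasing order. By curve shortening with fixed base point, $h_I$ is homotopic through loops at $p$ of length $\le6kd$ to a geodesic loop of length $\le5kd$, possibly constant. It suffices to show that different sets give different geodesic loops.

Suppose that $I\ne I'$ give the same one. Let $j$ be the largest index that belongs to just one of the two sets, say to $I$. Then $h_I=A*h_j*B$ and $h_{I'}=A'*B$, where $A$ and $A'$ involve only indices less than $j$. The homotopies
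\[
h_j\ \simeq\ \bar A*h_I*\bar B\ \simeq\ \bar A*h_{I'}*\bar B\ \simeq\ \bar A*A'
\]
pass through loops of length $\le11kd$. Now contract the factors of $\bar A*A'$ one at a time, in increasing order of their indices. While a factor with index $i$ is being contracted, at most $2(j-i)$ others remain. So the length is at most
\[
y_i+5d+10(j-i)d\ \le\ y_j-5d ,
\]
up to an arbitrarily small error. This gives $w(h_j)<y_j$, a contradiction.
\end{proof}

\end{document}
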